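\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OGop}{\mathcal{O}_G^{op}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mfld}{\mathbf{Mfld}}
\newcommand{\disk}{\mathbf{Disk}}
\newcommand{\ulTopG}{\ul{\mathbf{Top}}^G}
\newcommand{\ulSpG}{\ul{\mathbf{Sp}}^G}
\newcommand{\Pic}{\ul{\operatorname{Pic}}}
\newcommand{\Th}{\mathbf{Th}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
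\newtheorem{mydef}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{Equivariant nonabelian Poincar\'e duality by cutting along hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the equivariant nonabelian Poincar\'e duality theorem of Horev--Klang--Zou, in its full generality. The proof rests on one observation: a space of compactly supported maps is the homotopy colimit of its subspaces of maps that vanish on some of an infinite list of disjoint hypersurfaces, because the homotopy fibers of the comparison map are infinite joins of nonempty spaces. This replaces $\otimes$-excision, equivariant Morse theory and the axiomatic characterization of factorization homology.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we revisit the equivariant form of nonabelian Poincar\'e duality. The classical form, due to Salvatore \cite{Sal}, Segal \cite{Seg10}, Lurie \cite[5.5.6.6]{HA} and Ayala--Francis \cite[cor.~4.6]{AF}, says that the space of compactly supported maps from an $n$-manifold to an $(n-1)$-connected space can be assembled from maps supported in finitely many disks.

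Let $G$ be a finite group and $V$ a finite dimensional real representation of $G$. Horev \cite{Hor} constructed the genuine equivariant factorization homology of $V$-framed $G$-manifolds, and Horev--Klang--Zou \cite[thm.~4.0.1]{HKZ} extended the duality to this setting. Their theorem underlies computations of Real topological Hochschild homology \cite{HKZ} and Juran's recognition principle for $V$-fold loop spaces \cite{Jur}. Our purpose is to prove it directly.

\paragraph{Theorem 1.} (Theorem \ref{thm:NPD}) Let $X$ be a pointed $G$-space with $\pi_k(X^H)=0$ whenever $H\subset G$ is a subgroup and $k<\dim V^H$. Then, for every $V$-framed $G$-manifold $M$, the natural map
\[
\int_M\Omega^VX\longrightarrow \Map_*(M^+,X)
\]
is an equivalence of $G$-spaces.

\medskip
The proof in \cite{HKZ} follows \cite{AF} and has three substantial parts. Factorization homology satisfies $\otimes$-excision \cite{Hor}. The mapping space does too, as one sees by commuting a two-sided bar construction with pullbacks. Finally, a double induction over equivariant handle decompositions shows that such theories are determined by their values on disks. Zou \cite{Zou} gives a second proof for $G$-connected coefficients, which starts from the Rourke--Sanderson theorem on equivariant configuration spaces \cite{RS}. Without a group action there is also a proof by Nariman \cite{NarFrag}, using Thurston's fragmentation and microfibrations.

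We need none of these results. Let $A_1,A_2,\dots$ be disjoint invariant hypersurfaces in $M$, such as regular level sets of an invariant function. Consider the diagram of open sets obtained by deleting finitely many of them, at least one. Each side of Theorem 1 is the colimit of its values on this diagram:
\begin{itemize}
\item For factorization homology, this holds because a finite set meets only finitely many $A_i$.
\item For equivariant maps, the homotopy fiber of the colimit over $\phi\colon M^+\to X$ is the join $N_1*N_2*\cdots$, where $N_i$ is the space of nullhomotopies of $\phi|_{A_i}$. The hypothesis on $X$ makes each $N_i$ nonempty, so the join is contractible.
\end{itemize}
We may therefore cut $M$ into pieces, with no need to describe how to glue them back. Cutting along level sets reduces the theorem to open subsets of $V$. Cutting these along a grid leaves only disks and pieces without $G$-fixed points, and the latter are handled by induction on $|G|$.

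\medskip
Several ideas here have a history. Resolutions by cutting along parallel hypersurfaces are familiar from delooping and $h$-principle arguments, as in Segal \cite{Seg78}, Kupers \cite{Kup} and Nariman \cite{NarLoc}; these are the closest precedents for our method. The use of infinite joins goes back to Milnor \cite{Mil}, and the fiberwise version is a relative of the \v{C}ech nerve of a surjection. Gaitsgory--Lurie \cite{GL} prove their algebro-geometric nonabelian duality by showing that spaces of trivializations are acyclic. The passage from charts to manifolds imitates the textbook proof of Poincar\'e duality \cite[thm.~3.35]{Hat}. Section \ref{sec:covers} adapts a standard argument from \cite[sec.~5.5.2]{HA}. Proposition \ref{prop:unions} and Lemma \ref{lem:wall} have counterparts in \cite[sec.~4.2]{HKZ}, and we prove them in the form we need. Our contribution is Proposition \ref{prop:cut} and the deduction of the theorem from it.

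\medskip
In \cite{HKZ}, the duality is used together with a formula for the factorization homology of Thom spectra, which is also derived there from the axiomatic characterization. For completeness, we observe at the end that this formula follows from the definitions, once the Thom spectrum functor has been constructed.

\paragraph{Structure of the paper.}
In Section \ref{sec:GFH}, we recall equivariant factorization homology and describe its fixed points. In Section \ref{sec:NPD}, we establish the cutting property and prove Theorem 1. Section \ref{sec:Thom}, which is independent of Section \ref{sec:NPD}, treats Thom spectra.

\paragraph{Foundations.}
Parametrized category theory enters the proof of Theorem 1 only to unwind the definition of $\int_M$. Beyond basic homotopy theory, we use Lurie's Seifert--van Kampen theorem (Theorem \ref{thm:SvK}) and standard differential topology: Sard's theorem, equivariant tubular neighborhoods and triangulations, and the facts about disks in Section \ref{sec:disks}.

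\paragraph{Notation.}
Manifolds are smooth, second countable and without boundary, and no finiteness condition is imposed on them. The target $X$ is a $G$-CW complex based at a fixed vertex. We write $M^+$ for the one-point compactification and $\Map_*$ for the space of all based maps, with the compact-open topology and the conjugation action. The $\infty$-category of spaces is $\Ss$. All colimits of spaces are homotopy colimits, and equivalences are weak equivalences.

\section{Genuine equivariant factorization homology}\label{sec:GFH}

In this section, we express the fixed points of factorization homology as an ordinary colimit, and show that this colimit can be computed from suitable open covers.

\subsection{$V$-framed $G$-manifolds and $G$-disks}\label{sec:disks}

The objects of the $\infty$-category $\mfld^{G,V-fr}$ are $G$-manifolds $M$ with an isomorphism of $G$-vector bundles $TM\cong M\times V$. A morphism is an equivariant open embedding together with a homotopy between the two resulting framings of its source. The full subcategory $\disk^{G,V-fr}$ consists of the manifolds $T\times V$ with their standard framings, where $T$ is a finite $G$-set, possibly empty. By a \emph{$G$-disk} we mean any $G$-manifold equivariantly diffeomorphic to such a $T\times V$.

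We recall three standard facts, in which $M$ is a $V$-framed $G$-manifold.
\begin{enumerate}
\item[(D1)] A finite invariant subset $Z\subset M$ has a basis of invariant open neighborhoods equivariantly diffeomorphic to $Z\times V$. They are supplied by the exponential map of an invariant metric, since $TM|_Z\cong Z\times V$.

\item[(D2)] A $G$-disk with any $V$-framing is equivalent to an object of $\disk^{G,V-fr}$. Indeed, a framing of $T\times V$ is determined up to homotopy by its restriction to $T\times 0$, and a fiberwise linear equivariant automorphism makes this restriction standard.

\item[(D3)] Let $\Conf_T(M)$ be the space of injective $G$-maps $T\to M$. Restriction to $T\times0$ is an equivalence
\[
\Map_{\mfld^{G,V-fr}}(T\times V,M)\xrightarrow{\ \sim\ }\Conf_T(M),
\]
natural in $M$; see \cite[sec.~3]{Hor} or \cite[sec.~1.3]{Zou}. Indeed, by rescaling, an embedding is determined up to contractible choice by its center $c\in\Conf_T(M)$ and its derivative $T\times V\cong c^*TM$. The homotopy of framings amounts to a path from this derivative to the isomorphism given by the framing of $M$. The derivative and the path together range over a contractible space.
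\end{enumerate}

\subsection{Fixed points of factorization homology}

As $H$ runs over the subgroups of $G$, the $\infty$-categories $\disk^{H,V-fr}$ form a $G$-$\infty$-category $\ul\disk^{G,V-fr}$, that is, a coCartesian fibration over the opposite orbit category $\OGop$. An $\EE_V$-algebra $R$ in $\ul{\mathcal C}$ is a $G$-symmetric monoidal functor $\ul\disk^{G,V-fr}\to\ul{\mathcal C}$. Its factorization homology is defined \cite[sec.~4.1]{Hor} as the $G$-colimit
\begin{equation}\label{eq:def}
\int_MR=G\text{-}\!\colim\Big(\ul\disk^{G,V-fr}_{/\ul M}\to\ul\disk^{G,V-fr}\xrightarrow{R}\ul{\mathcal C}\Big).
\end{equation}

Suppose that $\ul{\mathcal C}$ is the $G$-$\infty$-category $\ulTopG$ of $G$-spaces. Taking $H$-fixed points over $G/H$ identifies $G$-functors $\ul I\to\ulTopG$ with ordinary functors $\ul I\to\Ss$ \cite[sec.~7]{BDGNS}. The $G$-colimit is left adjoint to restriction along $\ul I\to\OGop$, so it is the left Kan extension along this coCartesian fibration. Such a Kan extension is computed fiberwise, and therefore
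\begin{equation}\label{eq:fixed}
\Big(\int_MR\Big)^H\simeq\colim_{D\in\disk^{H,V-fr}_{/M}}R(D)^H.
\end{equation}

\subsection{Open covers}\label{sec:covers}

Fix an $\EE_V$-algebra $R$ in $G$-spaces, and write $L(M)=(\int_MR)^G$. Invariant open subsets of $M$ are given the restricted framing.

\begin{thm}[{\cite[thm.~A.3.1]{HA}}]\label{thm:SvK}
Let $p\mapsto Y_p$ be an order-preserving map from a poset $P$ to the open subsets of a topological space $Y$. If $\{p\mid y\in Y_p\}$ has contractible nerve for every $y\in Y$, then $\colim_pY_p\to Y$ is an equivalence.
\end{thm}

\begin{prop}\label{prop:cover}
Let $p\mapsto W_p$ be an order-preserving map from a poset $P$ to the invariant open subsets of a $V$-framed $G$-manifold $M$. Suppose that $P_Z=\{p\mid Z\subset W_p\}$ has contractible nerve for every finite invariant subset $Z\subset M$. Then $\colim_pL(W_p)\to L(M)$ is an equivalence.
\end{prop}

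\begin{proof}
By \eqref{eq:fixed}, $L(M)$ is the value at $\Map_{\mfld^{G,V-fr}}(-,M)$ of the colimit-preserving extension of $R(-)^G$ to presheaves on $\disk^{G,V-fr}$. Colimits of presheaves are computed objectwise. By (D3), it therefore suffices to show that $\colim_p\Conf_T(W_p)\to\Conf_T(M)$ is an equivalence for each $T$. This is Theorem \ref{thm:SvK}, because $c$ lies in the open set $\Conf_T(W_p)$ exactly when $p\in P_{c(T)}$.
\end{proof}

In each application, $P_Z$ will be nonempty and directed upwards or downwards, hence contractible.

\begin{cor}\label{cor:poset}
Let $\UU(M)$ be the poset of invariant open subsets of $M$ that are $G$-disks. Then $\colim_{U\in\UU(M)}L(U)\to L(M)$ is an equivalence.
\end{cor}

\begin{proof}
By (D1), each $\UU(M)_Z$ is nonempty and directed downwards.
\end{proof}

\section{Equivariant nonabelian Poincar\'e duality}\label{sec:NPD}

Extension by the base point makes $\Map_*(M^+,X)$ covariant for open embeddings. The $\EE_V$-algebra $\Omega^VX$ is by definition the restriction of this $G$-functor to disks, so \eqref{eq:def} provides a comparison map, natural in $M$ and $X$. This section is devoted to the following result.

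\setcounter{equation}{0}
\begin{thm}[Equivariant nonabelian Poincar\'e duality]\label{thm:NPD}
Suppose that $\pi_k(X^H)=0$ whenever $H\subset G$ and $k<\dim V^H$. Then the comparison map
\[
\int_M\Omega^VX\longrightarrow\Map_*(M^+,X)
\]
is an equivalence of $G$-spaces for every $V$-framed $G$-manifold $M$.
\end{thm}

\begin{notation}
For the rest of the section, $X$ is as in the theorem. On $G$-fixed points, we write the comparison map as
\[
\eta_M\colon L(M)\to F(M),\qquad L(M)=\Big(\int_M\Omega^VX\Big)^G,\quad F(M)=\Map_*(M^+,X)^G.
\]
We use the notation $F$ for $G$-manifolds of any dimension. A map \emph{vanishes} on a set if it sends that set to the base point. For an invariant open subset $W\subset M$, the space $F(W)$ is the subspace of $F(M)$ of maps vanishing outside $W$.
\end{notation}

\subsection{Directed unions}

Since the inclusion of the base point is a $G$-cofibration, the identity of $X$ is based $G$-homotopic to a map $h\colon X\to X$ that vanishes on an open neighborhood $O$ of the base point. Let $K$ be a compact space and $K\to F(M)$ a family of maps. The preimage of $X-O$ in $K\times M^+$ is compact and misses $K\times\{\infty\}$. Thus, after composing with $h$, \emph{the whole family vanishes outside a single compact subset of $M$}. This device is standard; compare \cite[sec.~2]{NarFrag}.

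\begin{prop}[Directed unions]\label{prop:unions}
Let a $V$-framed $G$-manifold $M$ be the union of an upward directed family of invariant open subsets $W_p$. Then $\colim_pL(W_p)\to L(M)$ and $\colim_pF(W_p)\to F(M)$ are equivalences.
\end{prop}

\begin{proof}
For $L$, apply Proposition \ref{prop:cover}. For $F$, take a map of pairs $(D^k,S^{k-1})\to(F(M),F(W_p))$. The homotopy from the identity to $h$ deforms it, through maps of pairs, to a family vanishing outside a compact set. This family lies in $F(W_q)$ for some $q\geq p$. Since homotopy groups commute with directed homotopy colimits, the claim follows.
\end{proof}

\subsection{Cutting along walls}

\begin{mydef}
A \emph{wall} in a $G$-manifold $M$ is an invariant submanifold $A$ of codimension one which is closed as a subset and has normal bundle $A\times\R$, with $G$ acting trivially on $\R$. It may be empty or noncompact.
\end{mydef}

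Regular level sets of invariant smooth functions are walls, and so are finite unions of disjoint walls. A wall in $M$ restricts to a wall in any invariant open subset. The next lemma is the only place where the connectivity of $X$ is used.

\begin{lem}\label{lem:wall}
Let $A$ be a wall in a $V$-framed $G$-manifold $M$.
\begin{enumerate}
\item[(1)] Restriction $F(M)\to F(A)$ is a fibration, with fiber $F(M-A)$ over the constant map.
\item[(2)] The space $F(A)$ is path connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose an invariant tubular neighborhood $A\times\R\subset M$ \cite[thm.~VI.2.2]{Bre}. After rescaling by a positive invariant function on $A$, we may assume that $A\times[-1,1]$ is closed in $M$. Put $I=[0,1]$, and choose a retraction of $[-1,1]\times I$ onto $([-1,1]\times0)\cup(0\times I)$ that sends $(\pm1,t)$ to $(\pm1,0)$. Using it over $A\times[-1,1]$, and the projection to $M\times0$ elsewhere, we get an equivariant retraction
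\[
M\times I\to(M\times0)\cup(A\times I).
\]
It changes the $M$-coordinate only along the arcs $a\times[-1,1]$ of a closed collar, so it is proper and extends to one-point compactifications. Hence $A^+\to M^+$ is a based $G$-cofibration, and restriction is a fibration. Its fiber consists of the maps that vanish on $A$.

(2) At a point $a\in A^H$ we have $T_aA\oplus\R\cong V$ as $H$-representations. So $A^H$ is empty or has dimension $\dim V^H-1$. Every smooth $G$-manifold has an equivariant triangulation \cite[thm.~3.6]{Ill}, which makes $A$ a locally finite $G$-CW complex. Each of its cells $G/H\times D^k$ has $k\leq\dim A^H<\dim V^H$.

Let $\phi\in F(A)$. After composing with $h$, we may assume that $\phi$ vanishes on a subcomplex $A'$ containing all but finitely many cells. Construct an equivariant nullhomotopy relative to $A'$ one cell at a time. The obstruction on $G/H\times D^k$ lies in $\pi_k(X^H)=0$. The nullhomotopy vanishes outside a compact set, so it is a path in $F(A)$.
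\end{proof}

\begin{notation}
Let $\PP$ be the poset of nonempty finite subsets of $\{1,2,\dots\}$, ordered by reverse inclusion. Given subsets $A_1,A_2,\dots$ of $M$ and $S\in\PP$, put $A_S=\bigcup_{i\in S}A_i$.
\end{notation}

\begin{prop}[Cutting]\label{prop:cut}
Let $A_1,A_2,\dots$ be pairwise disjoint walls in a $V$-framed $G$-manifold $M$. Then the maps
\[
\colim_{S\in\PP}L(M-A_S)\to L(M),\qquad\colim_{S\in\PP}F(M-A_S)\to F(M)
\]
are equivalences.
\end{prop}

\begin{proof}
A finite set $Z\subset M$ meets only finitely many of the walls. So $\{S\mid Z\subset M-A_S\}$ is nonempty and closed under unions, and Proposition \ref{prop:cover} gives the first equivalence.

For the second, we show that the homotopy fiber over any $\phi\in F(M)$ is contractible. Let $N_i$ be the space of paths in $F(A_i)$ from the constant map to $\phi|_{A_i}$. It is nonempty by Lemma \ref{lem:wall}(2).

A point in the homotopy fiber of $F(M-A_S)\to F(M)$ is a path in $F(M)$ that starts in $F(M-A_S)$ and ends at $\phi$. Restricting this path to the walls defines a map
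\[
\operatorname{hofib}_\phi\big(F(M-A_S)\to F(M)\big)\longrightarrow\prod_{i\in S}N_i.
\]
Because the walls are disjoint, $A_S$ is a wall and $F(A_S)=\prod_{i\in S}F(A_i)$. So this map is an equivalence by Lemma \ref{lem:wall}(1). It is natural in $S$, the maps between the products being the projections.

Colimits of spaces commute with base change, so the homotopy fiber that we want is
\[
\colim_{S\in\PP}\ \prod_{i\in S}N_i\ \simeq\ \colim_k\ \colim_{\emptyset\neq S\subset\{1,\dots,k\}}\ \prod_{i\in S}N_i\ \simeq\ \colim_k\ N_1*\cdots*N_k.
\]
The last step is the usual description of a join as a homotopy colimit. A point of $N_{k+1}$ cones off $N_1*\cdots*N_k$ inside $N_1*\cdots*N_{k+1}$. Every map in the last sequence is thus nullhomotopic, and its colimit is contractible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:NPD}}

Call a $V$-framed $G$-manifold $M$ \emph{good} if $\eta_M$ is an equivalence, and \emph{very good} if all of its invariant open subsets are good. By Proposition \ref{prop:unions}, a directed union of good open subsets is good. By Proposition \ref{prop:cut}, $M$ is good if it has a sequence of disjoint walls for which every $M-A_S$ is good.

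\begin{lem}\label{lem:basic}
Goodness does not depend on the framing. Moreover:
\begin{enumerate}
\item[(1)] Every $G$-disk is good.
\item[(2)] If $M$ and $M'$ are good, so is $M\sqcup M'$.
\item[(3)] If $H\subset G$ and $N$ is a good $H$-manifold, for the restricted actions on $V$ and $X$, then $G\times_HN$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is a $G$-disk, then (D2) shows that the colimit \eqref{eq:fixed} defining $L(M)$ has a terminal index, with value $F(M)$. This proves (1). By Corollary \ref{cor:poset}, it follows that for any $M$ we can identify $\eta_M$ with
\[
\colim_{U\in\UU(M)}F(U)\longrightarrow F(M).
\]
This map does not involve the framing. We have $\UU(M\sqcup M')=\UU(M)\times\UU(M')$, and $F$ takes disjoint unions to products, so $\eta_{M\sqcup M'}\simeq\eta_M\times\eta_{M'}$. This gives (2). Finally, $U\mapsto G\times_HU$ is an isomorphism from the poset of $H$-disks in $N$ to $\UU(G\times_HN)$, and $F(G\times_HW)=\Map_*(W^+,X)^H$ naturally in $W\subset N$. This gives (3).
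\end{proof}

We first use cutting to pass from charts to manifolds.

\begin{lem}\label{lem:local}
A $V$-framed $G$-manifold that is covered by very good invariant open subsets is very good.
\end{lem}

\begin{proof}
By directed unions and induction on the size of a finite cover, it is enough to treat a cover by two sets. Intersecting them with an arbitrary invariant open subset, we are reduced to showing that $W=U\cup U'$ is good when $U$ and $U'$ are very good.

An invariant partition of unity gives a smooth invariant function $f\colon W\to[0,1]$ with $\{f<1\}\subset U$ and $\{f>0\}\subset U'$. By Sard's theorem, $f$ has distinct regular values $t_1,t_2,\dots$ in $(0,1)$. Put $A_i=f^{-1}(t_i)$. Given $S\in\PP$, pick $i\in S$. Then $W-A_S$ is the disjoint union of the part where $f<t_i$, which is open in $U$, and the part where $f>t_i$, which is open in $U'$. So it is good by Lemma \ref{lem:basic}(2), and $W$ is good by Proposition \ref{prop:cut}.
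\end{proof}

Next, we use cutting inside a chart.

\begin{lem}\label{lem:chart}
If every $V$-framed $G$-manifold without $G$-fixed points is good, then $V$ is very good.
\end{lem}

\begin{proof}
We regard $\eta$ as a functor with values in the $\infty$-category of arrows of $\Ss$. An invariant open subset $W\subset V$ is a union of bounded invariant open subsets $W_k$ with $\overline{W_k}\subset W_{k+1}$, and $\eta_W\simeq\colim_k\eta_{W_k}$ by Proposition \ref{prop:unions}. We will factor each $\eta_{W_k}\to\eta_{W_{k+1}}$ through an arrow $e_k$ which is an equivalence of spaces. Then $\eta_W\simeq\colim_ke_k$ is an equivalence too.

Fix $k$ and an invariant inner product on $V$. Let $x_1,\dots,x_d\colon V\to\R$ be orthonormal coordinates of the orthogonal projection to $V^G$, and let $x_0$ be the distance from $V^G$. These functions are invariant. Choose $\epsilon>0$ so that every set of diameter at most $(d+2)\epsilon$ that meets $W_k$ lies in $W_{k+1}$. Choose distinct numbers $t_1,t_2,\dots$ in $(0,1)$, and put
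\[
A^j_i=x_j^{-1}\big(\epsilon(t_i+\Z)\big),\qquad0\leq j\leq d,\quad i\geq1.
\]
For each $j$, these are pairwise disjoint walls in $V$. For $j=0$, this uses that they avoid $V^G$, away from which $x_0$ is a smooth submersion.

For $\mathbf S=(S_0,\dots,S_d)\in\PP^{d+1}$, let $A_{\mathbf S}=\bigcup_jA^j_{S_j}$. Applying Proposition \ref{prop:cut} once for each $j$, to the open sets left by the previous cuts, we get
\begin{equation}\label{eq:grid}
\colim_{\mathbf S\in\PP^{d+1}}\eta_{W_k-A_{\mathbf S}}\xrightarrow{\ \sim\ }\eta_{W_k}.
\end{equation}

The complement $V-A_{\mathbf S}$ is a disjoint union of invariant open \emph{chambers}
\[
\{v\in V\mid x_j(v)\in J_j\text{ for }0\leq j\leq d\},
\]
where $J_j$ is a component of $\R-\bigcup_{i\in S_j}\epsilon(t_i+\Z)$. Since $S_j$ is nonempty, $J_j$ has length at most $\epsilon$. There are two kinds of chambers.
\begin{itemize}
\item If $0\in J_0$, the chamber is the product of an open box in $V^G$ and an open ball about the origin of $(V^G)^\perp$. It is a $G$-disk of diameter at most $(d+2)\epsilon$, so it lies in $W_{k+1}$ if it meets $W_k$.
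\item If $0\notin J_0$, the chamber has no $G$-fixed points.
\end{itemize}
Let $C_{\mathbf S}$ be the intersection of $W_{k+1}$ with the union of the finitely many chambers that meet $W_k$. It is the disjoint union of a $G$-disk and a manifold without $G$-fixed points, so it is good. Hence $e_k=\colim_{\mathbf S}\eta_{C_{\mathbf S}}$ is an equivalence. This colimit makes sense because enlarging the sets $S_j$ subdivides the chambers, so that $\mathbf S\mapsto C_{\mathbf S}$ is order-preserving. By \eqref{eq:grid}, the inclusions
\[
W_k-A_{\mathbf S}\ \subset\ C_{\mathbf S}\ \subset\ W_{k+1}
\]
give the required factorization $\eta_{W_k}\to e_k\to\eta_{W_{k+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NPD}]
The hypothesis on $X$ passes to subgroups. By \eqref{eq:fixed}, the comparison map on $H$-fixed points is the map $\eta_M$ formed for the group $H$. It therefore suffices to show, for every finite group $G$, that all $V$-framed $G$-manifolds are good. We use induction on $|G|$.

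Let $H$ be a proper subgroup. The invariant open subsets of $G/H\times V\cong G\times_HV$ have the form $G\times_HN$, with $N$ an $H$-invariant open subset of $V$. So $G/H\times V$ is very good, by the inductive hypothesis and Lemma \ref{lem:basic}(3). By (D1), a $V$-framed $G$-manifold without $G$-fixed points is covered by such charts, so it is good by Lemma \ref{lem:local}. (For the trivial group, such a manifold is empty and no inductive hypothesis is needed.)

Lemma \ref{lem:chart} now shows that $V$ is very good. Thus $G/H\times V$ is very good for every subgroup $H$. Any $V$-framed $G$-manifold is covered by these charts, and Lemma \ref{lem:local} completes the proof.
\end{proof}

\section{Equivariant Thom spectra}\label{sec:Thom}

We close with the formula \cite[Theorem 3]{HKZ} that accompanies the duality in applications. Write $\Pic$ for the Picard $G$-space of genuine $G$-spectra. The Thom spectrum functor $\Th\colon\ulTopG_{/\Pic}\to\ulSpG$ is the $G$-colimit-preserving extension of the inclusion $\Pic\to\ulSpG$. A map of $\EE_V$-algebras $\xi\colon R\to\Pic$ is an $\EE_V$-algebra in $\ulTopG_{/\Pic}$, and the $\EE_V$-algebra $\Th(\xi)$ is the composite $\Th\circ\xi$. These constructions and their monoidal structures are needed to state the formula. We take them from \cite[secs.~5 and 6]{HKZ} and do not claim to simplify them.

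\setcounter{equation}{0}
\begin{prop}
Let $\xi\colon R\to\Pic$ be a map of $\EE_V$-algebras, for instance a $V$-fold loop map. For every $V$-framed $G$-manifold $M$,
\[
\int_M\Th(\xi)\simeq\Th\Big(\int_MR\xrightarrow{\xi_*}\int_M\Pic\to\Pic\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:def}, a $G$-functor that preserves $G$-colimits commutes with $\int_M$. Applied to $\Th$, this gives $\int_M\Th(\xi)\simeq\Th(\int_M\xi)$. Applied to the forgetful functor $\ulTopG_{/\Pic}\to\ulTopG$, it shows that $\int_M\xi$ is a $G$-map $\int_MR\to\Pic$. In the same way, $\int_M\mathrm{id}_{\Pic}$ is a $G$-map $\int_M\Pic\to\Pic$, which is by definition the last map in the statement. The morphism $\xi\to\mathrm{id}_{\Pic}$ factors the former through the latter by way of $\xi_*$.
\end{proof}

\end{document}
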